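\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\red}{\mathrm{red}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\ante}{\mathrm{ante}}
\newcommand{\res}[1]{\stackrel{#1}{\bowtie}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pb}{\mathcal{S}}
\newcommand{\LO}{\textsf{Lev-Ord}}
\newcommand{\EA}{\textsf{Exi-Any}}
\newcommand{\AO}{\textsf{Any}}
\newcommand{\RD}{\textsf{Red}}
\newcommand{\NR}{\textsf{No-Red}}
\newcommand{\qstd}{\mathsf{QCDCL}^{\LO}_{\RD}}
\newcommand{\qexi}{\mathsf{QCDCL}^{\EA}_{\NR}}
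\newcommand{\qany}{\mathsf{QCDCL}^{\AO}_{\NR}}

\title{Short Proofs for the Relative Strength of\\ QCDCL and Q-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
QCDCL extends conflict-driven clause learning to quantified Boolean formulas. Beyersdorff and B\"ohm modelled it by proof systems. They showed that one variant is p-equivalent to Q-resolution, under every asserting learning scheme, whereas the standard variant is incomparable to Q-resolution.

We give a short, self-contained proof of the equivalence. To simulate an inference, the solver falsifies its conclusion in prefix order and then makes one more decision, on the variable that the inference eliminates. This forces a conflict, and at most $n$ repetitions suffice for a formula in $n$ variables. The same argument handles resolution and reduction. It recovers the original size bound $O(n^3|\pi|)$ for a refutation $\pi$, and gives $O(n^2|\pi|)$ for propositional formulas.

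We also prove the incomparability with simpler formulas, for which no circuit lower bound is needed.
\end{abstract}

\section{Introduction}

Modern SAT solvers rest on \emph{conflict-driven clause learning} (CDCL) \cite{MS96}. Proof complexity gives an exact account of this method, up to polynomial factors. A run on an unsatisfiable formula yields a resolution refutation \cite{BKS04}. Conversely, with suitable decisions and restarts, CDCL simulates resolution, no matter which asserting clauses it learns \cite{PD11,AFT11}.

For \emph{quantified Boolean formulas} (QBF), the corresponding solving method is QCDCL \cite{ZM02} and the basic calculus is Q-resolution \cite{KKF95}. Their relation is less direct. Standard QCDCL decides variables in prefix order, and it applies universal reduction during propagation. Janota \cite{Jan16} showed that, with a particular learning scheme, it does not simulate Q-resolution.

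Beyersdorff and B\"ohm \cite{BB23} then treated the decision and propagation policies as parameters of a proof system. They proved that Q-resolution is equivalent to QCDCL once decisions are liberalised and propagation is done without reduction. They also proved that it is incomparable to standard QCDCL. Characterisations of further QBF calculi followed in \cite{BB24}.

\subsection{Our contributions}

We reprove both theorems in the model of \cite{BB23}, using none of the lemmas of that paper.

\subsubsection{A short proof of the characterisation of Q-resolution}

Our main contribution is a new proof of \cite[Theorem~6.9]{BB23}, which is Theorem~\ref{thm:main} below. The original proof makes each line of a Q-resolution refutation \emph{unreliable}, meaning that one of its literals gets propagated from the negations of the others. There is no control over which literal this is. A resolution step therefore splits into three cases, the last of which may need a second round of learning. Axioms and reductions have their own lemmas. Unreliability is not known to be efficiently testable, so polynomial running time needs a further argument.

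We maintain a weaker property: \emph{falsifying the line leads to a conflict by unit propagation}. It singles out no literal, it holds for axioms from the start, and it is easy to test. If it holds for the premises of an inference but not for the conclusion, we falsify the conclusion and then decide the eliminated variable. A conflict follows. Any asserting clause learned from it enlarges the set of literals propagated before that last decision, so this can happen at most $n$ times. Lemmas~\ref{lem:probe} and~\ref{lem:step} contain the whole argument.

The ingredients come from the propositional theory. The property is the \emph{1-provability} of Pipatsrisawat and Darwiche \cite{PD11}, who also consider the first line of a refutation that lacks it. Vinyals et al.\ \cite{VLF23} use it as the invariant in their simulation of resolution by merge resolution. Our stable assignments, and the use of their growth as a measure of progress, follow the treatment of inconclusive rounds by Atserias, Fichte and Thurley \cite{AFT11}. What we add is the choice of trail. It is built from the conclusion of an inference, and it handles a reduced universal variable in the same way as a pivot. No clause then has to be made absorbed or unreliable.

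\subsubsection{A short proof of the incomparability}

Theorem~\ref{thm:incomp} is \cite[Theorem~4.8]{BB23}. For one direction the original proof uses the parity formulas, whose hardness for Q-resolution \cite{BCJ19} depends on lower bounds for constant-depth circuits. We instead change the prefix of the equality formulas \cite{BBH19}, which leaves an elementary lower bound. For the other direction a pared-down version of a formula of Lonsing \cite{Lon12} suffices. As in \cite{BB23}, this direction uses Haken's theorem. That theorem is the only external result in our proofs.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:framework} describes the QCDCL proof systems. Section~\ref{sec:sep} proves the incomparability. Section~\ref{sec:sim}, which is independent of Section~\ref{sec:sep}, proves the characterisation. Section~\ref{sec:prop} discusses the propositional case, and Section~\ref{sec:concl} lists open questions.

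\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and assignments}

We treat clauses as sets of literals and write $(\bot)$ for the empty clause. A clause is \emph{tautological} if it contains a complementary pair. An \emph{assignment} $\sigma$ is a set of literals without a complementary pair; it may be partial. It \emph{satisfies} $C$ if it contains a literal of $C$, and \emph{falsifies} $C$ if it contains the negation of every literal of $C$. If $\sigma$ does not satisfy $C$, then $C|_\sigma$ denotes $C$ with its false literals removed.

A \emph{QCNF} $\mathcal{Q}\cdot\phi$ consists of a prefix $\mathcal{Q}$ of alternating quantifier blocks and a set $\phi$ of non-tautological clauses, the \emph{matrix}. The \emph{level} $\lv(\ell)$ of a literal is the index of the block containing its variable. The clause $\red(C)$ is obtained by deleting from $C$ each universal literal whose level exceeds that of all existential literals in $C$.

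\subsection{Q-resolution}

A \emph{Q-resolution refutation} $\pi$ of $\mathcal{Q}\cdot\phi$ is a sequence of non-tautological clauses ending in $(\bot)$. Each line is one of the following:
\begin{itemize}
\item an \emph{axiom}, that is, a clause of $\phi$;
\item a \emph{resolvent} $(A\vee x)\res{x}(B\vee\bar x)=A\vee B$ of two earlier lines, with $x$ existential;
\item the \emph{reduction} $\red(D)$ of an earlier line $D$.
\end{itemize}
The number of lines is $|\pi|$. Without universal variables this is propositional resolution.

A proof system \emph{p-simulates} another if refutations in the latter can be translated in polynomial time into refutations of the same formula in the former. Two systems are \emph{p-equivalent} if each p-simulates the other.

The CNF $\mathtt{PHP}_n$ has the clauses $\bigvee_{j\le n}y_{i,j}$ for $i\le n+1$, and $\bar y_{i,j}\vee\bar y_{i',j}$ for $i<i'\le n+1$ and $j\le n$.

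\begin{thm}[Haken \cite{Hak85}]\label{thm:haken}
$\mathtt{PHP}_n$ is unsatisfiable, and its resolution refutations have $2^{\Omega(n)}$ lines.
\end{thm}

\section{The framework: QCDCL as proof systems}\label{sec:framework}

The definitions in this section are those of \cite[Section~3]{BB23}, in lighter notation.

\begin{defi}[unit clauses]
Let $\sigma$ be an assignment that does not satisfy $C$, and let $p$ be an existential literal or $\bot$. Under the propagation policy \NR, the clause $C$ is \emph{unit under $\sigma$ with literal $p$} if $C|_\sigma=(p)$. Under the policy \RD, the condition is $\red(C|_\sigma)=(p)$.
\end{defi}

In particular, a falsified clause counts as unit, with literal $\bot$.

\begin{defi}[trails]
A \emph{trail} for $\mathcal{Q}\cdot\psi$ is a sequence of literals over distinct variables, possibly followed by $\bot$. In the latter case it ends in a \emph{conflict}. We identify a trail with the set of its entries. Each entry is either a \emph{decision} literal, printed in bold, or is \emph{propagated}. A propagated entry $p$ has an \emph{antecedent} $\ante(p)\in\psi$, which is unit with literal $p$ under the entries before $p$. The decisions $d_1,d_2,\dots$ obey one of the following policies.
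\begin{itemize}
\item \LO: each decision has minimal level among the unassigned variables.
\item \EA: if $d_k$ is universal, then $\lv(d_1)\le\dots\le\lv(d_k)$. (In \cite{BB23} this policy is called \textsf{Exi-Any-No-Red}.)
\item \AO: there is no restriction.
\end{itemize}
A trail is built \emph{naturally} if $\bot$ is appended whenever that is possible, and a decision is made only when no clause is unit.
\end{defi}

\begin{defi}[learning]
Let $\T$ be a trail whose propagated entries are $p_1,\dots,p_m=\bot$, in this order. Its \emph{learnable clauses} are $K_m=\red(\ante(\bot))$ and, for $j=m-1,\dots,1$,
\[
K_j=\begin{cases}
\red\bigl(K_{j+1}\res{p_j}\red(\ante(p_j))\bigr)&\text{if }\bar p_j\in K_{j+1},\\
K_{j+1}&\text{otherwise.}
\end{cases}
\]
A non-empty learnable clause is \emph{asserting} if $\T$ contains a decision and the clause is unit under an initial segment of $\T$ that omits the last decision.\footnote{The segment may be empty or end in a decision, as in the proof in \cite[Section~3]{BB23} that asserting clauses exist.} A \emph{learning scheme} selects one learnable clause from each trail that ends in a conflict. The scheme is \emph{asserting} if it selects $(\bot)$ or an asserting clause whenever one of these is learnable.
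\end{defi}

\begin{defi}[QCDCL refutations]
Fix a decision policy $P$ and a propagation policy $R$. A $\mathsf{QCDCL}^P_R$ \emph{refutation} of $\mathcal{Q}\cdot\phi$ is a sequence of trails, each ending in a conflict, together with one clause learned from each trail and its derivation. The last learned clause is $(\bot)$. Each trail is a trail for $\phi$ extended by the clauses learned before it. It begins with an initial segment of the preceding trail and is built naturally from there. This segment is empty for the first trail, and choosing it empty later is a \emph{restart}. The \emph{size} of the refutation is the total length of its trails.
\end{defi}

Standard QCDCL is $\qstd$. Under \RD, learned clauses may contain a universal variable in both polarities. Under \NR\ this cannot happen, as the next lemma shows. It gives the two facts about learning that we need; both also appear in \cite{BB23}.

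\begin{lem}\label{lem:learn}
Let $\T$ be a \NR\ trail that ends in a conflict.
\begin{enumerate}
\item[(a)] $\T$ falsifies every learnable clause, and these clauses are derived by $O(|\T|)$ steps of Q-resolution.
\item[(b)] If $\T$ obeys \EA, then $K_1$ is empty or asserting.
\end{enumerate}
\end{lem}

\begin{proof}
Every literal of $\ante(p_j)$ other than $p_j$ is the negation of an entry before $p_j$. By downward induction on $j$, every literal of $K_j$ is therefore the negation of a decision or of one of $p_1,\dots,p_{j-1}$. The same holds for the resolvent from which $K_j$ is reduced. So $\T$ falsifies all these clauses, and none of them is tautological. The pivots are existential, which proves (a).

The clause $K_1$ consists of negated decisions, and $\red(K_1)=K_1$. Suppose it is non-empty, and let $d$ be the latest decision with $\bar d\in K_1$. If $d$ were universal, then by \EA\ no literal of $K_1$ would have a higher level, and $\bar d$ would have been reduced. Thus $d$ is existential, and $K_1$ is unit under the entries before $d$.
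\end{proof}

\section{Separating standard QCDCL from Q-resolution}\label{sec:sep}

We begin with formulas that are easy for $\qstd$ and hard for Q-resolution.

\begin{defi}
The QCNF $\mathtt{Eq}_n$ has the prefix
\[
\exists x_1\,\forall u_1\,\exists x_2\,\forall u_2\cdots\exists x_n\,\forall u_n,v\;\exists t_1,\dots,t_n .
\]
Its clauses are $v\vee\bar t_1\vee\dots\vee\bar t_n$ and, for $i=1,\dots,n$,
\[
P_i=x_i\vee u_i\vee t_i,\qquad N_i=\bar x_i\vee\bar u_i\vee t_i .
\]
\end{defi}

The universal player wins by setting $u_i=x_i$ and $v=0$. Apart from $v$, the matrix is that of the equality formulas \cite{BBH19}; a different interleaving of their prefix appears in \cite{BBl20}. The variable $v$ only serves to prevent unwanted propagations. The lower bound below is the cost argument of \cite{BBH19}. The upper bound adapts the refutation of the equality formulas in \cite[Section~8]{BB23}, which needs out-of-order decisions for the original prefix.

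\begin{prop}\label{prop:eq-easy}
$\mathtt{Eq}_n$ has $\qstd$ refutations of size $O(n^2)$.
\end{prop}

\begin{proof}
Put $W_i=v\vee\bigvee_{j>i}(u_j\vee\bar u_j)$ and
\[
L_i=W_i\vee\bar t_1\vee\dots\vee\bar t_i,\qquad
M_i=\bar x_i\vee\bar u_i\vee W_i\vee\bar t_1\vee\dots\vee\bar t_{i-1}.
\]
Then $L_n$ is an axiom. Let $\R_i=(\mathbf{x_1};\mathbf{u_1},t_1;\dots;\mathbf{x_{i-1}};\mathbf{u_{i-1}},t_{i-1})$, with $\ante(t_j)=N_j$. For $i=n,\dots,1$ we use the following two trails, restarting before each:
\begin{align*}
\T_i&=(\R_i;\mathbf{x_i};\mathbf{u_i},t_i,\bot)&&\text{with further antecedents }N_i,\ L_i,\\
\U_i&=(\R_i,\bar x_i;\mathbf{\bar u_i},t_i,\bot)&&\text{with further antecedents }\red(M_i),\ P_i,\ L_i.
\end{align*}
From $\T_i$ we learn $\red(M_i)$, by resolving over $t_i$. From $\U_i$ we learn $\red(L_{i-1})$, by resolving over $t_i$ and then $x_i$. For $i>1$ the reductions remove nothing. For $i=1$ the two learned clauses are $(\bar x_1)$ and $(\bot)$.

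The decisions follow the prefix, so it remains to check that the trails are natural. A clause containing an unassigned universal variable and an unassigned $t$-variable is not unit, and $v$ is never assigned. This has three consequences.
\begin{itemize}
\item $P_j$ and $N_j$ are not unit before $u_j$ is decided. Then one of them propagates $t_j$, which satisfies both.
\item The clauses $L_j$ with $j\ge i$ and $M_j$ with $j>i$ are not unit before $t_i$ is assigned. At that point $L_i$ restricts to $W_i$, which reduces to $(\bot)$.
\item In $\U_i$, the clause $\red(M_i)$ first becomes unit at the end of $\R_i$, with literal $\bar x_i$.
\end{itemize}
There are no other clauses. We have used $2n$ trails of length at most $3n+1$.
\end{proof}

\begin{prop}\label{prop:eq-hard}
Every Q-resolution refutation of $\mathtt{Eq}_n$ has at least $2^n$ lines.
\end{prop}

\begin{proof}
For an assignment $\alpha$ to all of $x_1,\dots,x_n$, let $C_\alpha$ be the first line that contains no $t$-variable and is not satisfied by $\alpha$. It exists because the last line is empty.

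Every total assignment that extends $\alpha$ and satisfies the matrix also satisfies all lines up to and including $C_\alpha$. This follows by induction, in which only a step from $D$ to $\red(D)$ needs attention. If $D$ contains a $t$-variable, then $\red(D)=D$. Otherwise $\alpha$ satisfies $D$, since $D$ precedes $C_\alpha$, and so $\alpha$ satisfies $\red(D)$.

Let $\beta_\alpha$ be the assignment $u_i=x_i$, $v=0$ to the universal variables, and let $\beta$ be any other assignment to all of them. Then $\alpha\cup\beta$ extends to a model of the matrix. Indeed, if $v=1$, set all $t_j$ to $1$; and if $u_i\ne x_i$, set only $t_i$ to $0$. Hence $\beta$ satisfies $C_\alpha$. Since $C_\alpha$ is not tautological, some assignment falsifies its universal literals, and this can only be $\beta_\alpha$. Thus $C_\alpha$ determines $\beta_\alpha$, and with it $\alpha$. So the $2^n$ lines $C_\alpha$ are distinct.
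\end{proof}

For the other direction we simplify Lonsing's formula \cite{Lon12}, following the argument given for it in \cite[Section~8]{BB23}. Let $Y$ be the set of variables of $\mathtt{PHP}_n$.

\begin{prop}\label{prop:php}
The QCNF $\exists Y\,\forall u\,\exists t\cdot\mathtt{PHP}_n\wedge(u\vee t)\wedge(u\vee\bar t)$ has a Q-resolution refutation with four lines, but its $\qstd$ refutations have size $2^{\Omega(n)}$.
\end{prop}

\begin{proof}
In Q-resolution, resolve the last two clauses and reduce $u$.

For $\qstd$, we show by induction along the refutation that trails and learned clauses contain only variables from $Y$. While $u$ and $t$ are unassigned, the last two clauses are not unit, so they are not antecedents. Neither $u$ nor $t$ can be decided until all of $Y$ is assigned. But then a clause of $\mathtt{PHP}_n$ is falsified and the trail must end. The derivations of the learned clauses thus form a resolution refutation of $\mathtt{PHP}_n$, with at most linearly many lines in the total length of the trails. Now apply Theorem~\ref{thm:haken}.
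\end{proof}

The three propositions together give the following.

\begin{thm}\label{thm:incomp}
Q-resolution and $\qstd$ are incomparable, with exponential separations in both directions.
\end{thm}

\section{Characterising Q-resolution by QCDCL}\label{sec:sim}

In this section the policies are \EA\ and \NR. The prefix is fixed and has $n$ variables, and $\psi$ denotes the current set of clauses.

\begin{defi}
An assignment is \emph{stable} for $\psi$ if no clause of $\psi$ is unit under it. In particular, it falsifies no clause of $\psi$. We say that $\psi$ \emph{settles} a clause $C$ if no stable assignment for $\psi$ falsifies $C$.
\end{defi}

Clearly $\psi$ settles each of its own clauses. Adding clauses to $\psi$ creates no new stable assignments, so a settled clause remains settled.

For a non-tautological clause $C$, we build a natural trail $\Pb(\psi,C)$, the \emph{probe} of $C$, as follows. First propagate as long as possible. Then go through the literals $\ell$ of $C$ in order of non-decreasing level. Whenever the variable of $\ell$ is unassigned, decide $\bar\ell$ and again propagate as long as possible. Stop if a conflict occurs. Ties are broken arbitrarily. The decisions have non-decreasing levels, so the probe obeys \EA.

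\begin{lem}\label{lem:probe}
If $\psi$ does not settle $C$, then $\Pb(\psi,C)$ is a stable assignment that falsifies $C$, and it is contained in every such assignment.
\end{lem}

\begin{proof}
Let $\sigma$ be stable and falsify $C$. Suppose that some entry of the probe is not in $\sigma$, and let $p$ be the first one. All decisions lie in $\sigma$, so $p$ is propagated, and $\sigma$ falsifies the other literals of $\ante(p)$. Hence $\ante(p)|_\sigma$ is $(p)$ or $(\bot)$, contradicting stability.

So the probe is contained in $\sigma$. In particular it has no conflict, and its construction runs to the end. It is therefore stable and assigns every variable of $C$, with the same value as $\sigma$.
\end{proof}

Thus a single probe tells us whether $C$ is settled.

Call a step from $C\vee u$ to $C$ a \emph{simple reduction} if $C\vee u$ is non-tautological, $u\notin C$ is universal, and no literal of $C$ has a higher level than $u$. Any reduction splits into simple ones, by deleting its literals one at a time in order of non-increasing level.

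\begin{lem}\label{lem:step}
Let $C$ be obtained by a Q-resolution resolution step, or by a simple reduction, from premises that $\psi$ settles. Suppose that $\psi$ does not settle $C$. Then $|\Pb(\psi,C)|<n$, and one more decision followed by propagation extends $\Pb(\psi,C)$ to a natural trail $\T$ that ends in a conflict. For every asserting clause $K$ of $\T$, either $\psi\cup\{K\}$ settles $C$ or
\[
\Pb(\psi,C)\subsetneq\Pb(\psi\cup\{K\},C).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:probe}, $\Pb=\Pb(\psi,C)$ is stable and falsifies $C$. We first choose the decision $d$.
\begin{itemize}
\item Suppose $C$ is the resolvent of $A\vee x$ and $B\vee\bar x$. If $\Pb$ assigned $x$, it would falsify one of these settled clauses. So $x$ is unassigned, and we take $d=\bar x$. This is allowed because $x$ is existential.
\item Suppose $C$ is obtained from $C\vee u$. Universal literals are never propagated, and the variable of $u$ does not occur in $C$. So it is unassigned, and we take $d=\bar u$. This is allowed because the levels of the decisions remain non-decreasing.
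\end{itemize}
In both cases $|\Pb|<n$, and $\Pb\cup\{d\}$ falsifies a settled premise. Propagation after $d$ therefore cannot stop at a stable assignment. It ends in a conflict, and this gives $\T$.

An asserting clause $K$ is unit under an initial segment of $\Pb$. It is not satisfied by $\Pb$, because $\T$ falsifies it (Lemma~\ref{lem:learn}(a)). So $K$ is unit under $\Pb$, and $\Pb$ is not stable for $\psi\cup\{K\}$.

Suppose that $\psi\cup\{K\}$ does not settle $C$. By Lemma~\ref{lem:probe}, the new probe $\Pb'$ falsifies $C$ and is stable for $\psi\cup\{K\}$, so $\Pb'\ne\Pb$. It is also stable for $\psi$, so the same lemma gives $\Pb\subseteq\Pb'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pi$ be a Q-resolution refutation of a QCNF $\Phi$ in $n$ variables, and let $\xi$ be any asserting learning scheme. Then $\Phi$ has a $\qexi$ refutation of size $O(n^3|\pi|)$ that uses $\xi$, and it can be constructed in polynomial time given access to $\xi$. It has at most $n(r+k)+1$ trails, where $r$ is the number of resolution steps in $\pi$ and $k$ is the total number of literals deleted by its reductions.

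Moreover, Q-resolution, $\qexi$ and $\qany$ are p-equivalent.
\end{thm}

\begin{proof}
Split the reductions of $\pi$ into simple ones, dropping those that delete nothing. The result has $r+k\le n|\pi|$ inferences. Start with the matrix of $\Phi$ as $\psi$.

While some line is not settled, let $C$ be the first such line. It is not an axiom, and its premises are settled. Restart, build the trail $\T$ of Lemma~\ref{lem:step}, and add $\xi(\T)$ to $\psi$. If $\xi(\T)=(\bot)$, the refutation is complete. Otherwise $\xi(\T)$ is asserting, by Lemma~\ref{lem:learn}(b). So either $C$ is now settled, or its probe has grown and still has fewer than $n$ entries. Each inference therefore accounts for at most $n$ trails.

Once the last line $(\bot)$ is settled, $\psi$ has no stable assignment. After a restart, propagation alone then ends in a conflict. This trail has no decisions and hence no asserting clause. By Lemma~\ref{lem:learn}(b), $(\bot)$ is learnable, and so $\xi$ selects it.

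We have used at most $n(r+k)+1$ trails, each of length at most $n+1$, which gives size $O(n^3|\pi|)$. Building the trails and testing whether a line is settled take polynomial time.

By Lemma~\ref{lem:learn}(b), selecting $K_1$ is an asserting scheme, and it is computable in polynomial time. Hence $\qexi$ p-simulates Q-resolution. Every $\qexi$ refutation is a $\qany$ refutation. Finally, by Lemma~\ref{lem:learn}(a), concatenating the derivations of the learned clauses turns a $\qany$ refutation into a Q-resolution refutation.
\end{proof}

\begin{rem}
Restarts are needed only when we move to a new line. While working on one line, we may instead backtrack to the shortest initial segment under which the learned clause is unit. That segment is also a valid beginning of the next probe.
\end{rem}

\section{Comparison with the propositional simulation}\label{sec:prop}

Without universal variables, $\qexi$ is CDCL and $k=0$. Theorem~\ref{thm:main} then reads as follows.

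\begin{cor}
If a CNF in $n$ variables has a resolution refutation $\pi$, then for every asserting learning scheme it has a CDCL refutation with at most $n|\pi|+1$ conflicts and of size $O(n^2|\pi|)$.
\end{cor}

The size bound is $O(n^4|\pi|)$ in \cite{PD11} and $O(n^3|\pi|)$ in \cite[Section~7]{BB23}. Beame and Sun \cite{BS26} recently matched the latter bound by a simpler argument, a modification of \cite{PD11} developed for clauses of parity equations.

The three invariants can be compared directly. Absorption \cite{PD11,AFT11} concerns the propagation of \emph{every} literal of a clause from the negations of the others. Unreliability \cite{BB23} concerns \emph{some} literal. Being settled only requires a conflict once the whole clause is false. The work on a particular literal is postponed until an inference eliminates it. That literal is then decided last, so progress can be measured by the size of one assignment, without tracking the decision level of each variable.

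\section{Conclusion}\label{sec:concl}

The equivalence of Q-resolution and $\qexi$ comes down to one observation. Each inference eliminates a variable that \EA\ allows us to decide last, after the conclusion has been falsified in prefix order. Some questions remain open.
\begin{itemize}
\item Splitting reductions costs a factor of $n$. Is size $O(n^2|\pi|)$ achievable for all QCNFs and all asserting schemes?
\item In the propositional case an almost linear overhead in $n$ is unavoidable \cite{VLF23}. Can the quadratic upper bound be lowered?
\item The formulas $\mathtt{Eq}_n$ have unboundedly many quantifier blocks, while the parity formulas used in \cite{BB23} have three. Is there an equally elementary separation in this direction with three blocks?
\end{itemize}

\end{document}
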